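\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Convention}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ldeg}{\leq_{\mathrm{deg}}}
\newcommand{\lvirt}{\leq_{\mathrm{virt}}}
\newcommand{\lhom}{\leq_{\mathrm{hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Virtual degenerations]{Virtual degenerations of modules over a special biserial algebra}
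\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{degeneration, Hom order, special biserial algebra, string combinatorics, finitely presented functor}

\begin{abstract}
We determine the virtual degeneration order on the modules over any special biserial algebra. It agrees with the Hom order once both modules are doubled, and we identify the algebras for which no doubling is needed.
\end{abstract}

\maketitle

\section*{Introduction}

The modules of a given dimension over a finite-dimensional algebra $\Lambda$ form an affine variety, in which the isomorphism classes are the orbits of a general linear group. One says that $M$ \emph{degenerates} to $N$, written $M\ldeg N$, if $N$ lies in the orbit closure of $M$. Deciding when this happens is a basic problem of geometric representation theory, and it stays difficult even when the modules themselves are classified.

There is a numerical necessary condition. Put $[X,Y]=\dim\Hom_\Lambda(X,Y)$. For modules of equal dimension, the \emph{Hom order} $M\lhom N$ means that
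\[
\delta_{M,N}(X)=[N,X]-[M,X]\geq 0\quad\text{for all modules } X.
\]
Common summands can be cancelled in the Hom order, but an example of Carlson shows that they cannot be cancelled in a degeneration \cite{Rie}. This leads to Riedtmann's notion of \emph{virtual degeneration}: $M\lvirt N$ if $M\oplus Z\ldeg N\oplus Z$ for some module $Z$. We have
\[
M\ldeg N\implies M\lvirt N\implies M\lhom N.
\]
The question of when the second implication can be reversed goes back to \cite{Rie}; see the survey \cite{Sm}. Riedtmann reversed it for representation-finite algebras, where all three orders were later shown to agree \cite{Z1}. They also agree for tame quivers \cite{Bo}. For recent comparisons of the Hom order with degeneration, see \cite{DM,Ma2}.

Carlson's example is defined over a special biserial algebra. This class of tame algebras contains the gentle algebras, the Brauer graph algebras, the algebras of Gelfand and Ponomarev \cite{GP} and the modular group algebras of dihedral $2$-groups \cite{Rin}. Apart from finitely many projective-injective modules, their indecomposable modules are given by strings and bands \cite{BR,WW}. Components of their module varieties are studied in \cite{GLS,S2}, and degenerations of families of strings and bands in \cite{Ma1}. We know of no description of $\lvirt$ for these algebras in the literature. The purpose of this article is to give one.

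Our basic exact sequences parallel the mapping cone calculus of \c{C}anak\c{c}\i, Pauksztello and Schroll \cite{CPS}. There a cone is computed by cutting two words along an overlap and reconnecting their ends, so that only the overlap and its endpoints matter. For each long word we choose an exact sequence of this cut-and-paste kind whose Hom-defect counts the occurrences of that word. We then write $\delta_{M,N}$ as a sum of such counts, together with terms that record the scalars on bands. Finding non-negative coefficients is a shortest path problem in a finite graph. Since a word and its inverse define the same module, the solution must be symmetric, and this can force half-integers.

Write $\bar u$ for the inverse of a word $u$. We regard a band as an infinite periodic word. Call $\Lambda$ \emph{reversible} if there are arbitrarily long strings $u$ such that some band contains both $u$ and $\bar u$. Lemma~\ref{lem:test} gives a finite test for this property.

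\begin{introtheorem}
Let $\Lambda$ be a special biserial algebra, and let $M$ and $N$ be modules of dimension $d$.
\begin{enumerate}
\item $M\lhom N$ if and only if $M\oplus M\lvirt N\oplus N$.
\item $M\lvirt N$ if and only if $M\lhom N$ and $\delta_{M,N}$ is even on every string module $M(uz\bar u)$ such that
\begin{enumerate}
\item $u$ has length greater than $2(d+\dim\Lambda)$;
\item neither $u$ nor $\bar u$ occurs in the band of a band summand of $M\oplus N$;
\item $uz\bar u$ occurs in a band $c$ with $\delta_{M,N}(M(c,\lambda))=0$ for almost all scalars $\lambda$.
\end{enumerate}
\item The orders $\lhom$ and $\lvirt$ agree on all $\Lambda$-modules if and only if $\Lambda$ is not reversible.
\end{enumerate}
\end{introtheorem}

In particular, the two orders agree for all domestic special biserial algebras and for all Gelfand--Ponomarev algebras, most of which are non-domestic. Doubling is needed for the dihedral group of order eight in characteristic two. The theorem does not describe $\ldeg$ itself, and we make no claim about other tame algebras.

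Several ingredients are borrowed. Overlap sequences of modules appear in \cite{S1}, and the resulting functors are those of the filtration method of \cite{GP,Rin}. Subword statistics were used to study rank functions of string algebras by Elek \cite{El}. Lemma~\ref{lem:finite} is a form of Riedtmann's use of almost split sequences. Lemma~\ref{lem:potential} combines shortest path potentials with the rounding argument known from $2$-satisfiability \cite{APT,LM}.

The building blocks are constructed in Section~\ref{sec:defects} and the weighted graph in Section~\ref{sec:weights}. Sections~\ref{sec:parity} and~\ref{sec:construction} prove that the parity condition is necessary and sufficient.

\begin{convention}
The field $\kk$ is algebraically closed. Modules are finite-dimensional left modules, except for the auxiliary module $M(b)$ of a band. `Almost all' means all but finitely many, and $D=\Hom_\kk(-,\kk)$.
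\end{convention}

\section{Background}

\subsection{Degenerations and defects}

A \emph{Hom-function} is a finite sum $\delta=\sum_X n_X[X,-]$, with $X$ indecomposable and $n_X\in\ZZ$. A \emph{defect} is the dimension function of a finitely presented functor
\[
F=\Coker\big(\Hom(B,-)\to\Hom(A,-)\big),
\]
where the map is induced by some $f\colon A\to B$. It equals $[A,-]-[B,-]+[\Coker f,-]$, so it is a non-negative Hom-function. Sums of defects are defects.

We use the following standard results.
\begin{itemize}
\item If $[X,-]=[Y,-]$, then $X\cong Y$ \cite{Au}.
\item $M\ldeg N$ if and only if there is an exact sequence $0\to Y\to Y\oplus M\to N\to0$ \cite{Rie,Z2}. The middle term of any short exact sequence degenerates to the sum of the end terms.
\item Finitely presented functors are closed under kernels, images and cokernels. They include the functors $D\Hom(-,B)$, and each embeds in a functor of that form. They also include the simple functor $\Hom(Y,-)/\rad(Y,-)$ of each indecomposable $Y$ \cite{AR}.
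\end{itemize}
The dimension function $1_Y$ of this simple functor is the multiplicity of $Y$ as a summand.

\begin{lemma}\label{lem:virt}
Suppose $\dim M=\dim N$. Then $M\lvirt N$ if and only if $\delta_{M,N}$ is a defect.
\end{lemma}

\begin{proof}
If $M\oplus Z\ldeg N\oplus Z$, then there is an exact sequence $0\to Y\to Y\oplus M\oplus Z\to N\oplus Z\to0$. Its first map has defect $\delta_{M,N}$.

Conversely, let $\delta_{M,N}$ be the defect of $f\colon A\to B$, and put $C=\Coker f$. Then $N\oplus B\cong M\oplus A\oplus C$. Comparing dimensions shows that $f$ is injective. Hence $M\oplus B\ldeg M\oplus A\oplus C\cong N\oplus B$.
\end{proof}

\begin{lemma}\label{lem:pairing}
A function $\delta$ is a defect if and only if there are modules $A,B$ and a linear form $t$ on $\Hom(A,B)$ such that, for every $X$, the number $\delta(X)$ is the rank of the pairing
\[
\Hom(A,X)\times\Hom(X,B)\to\kk,\qquad (g,h)\mapsto t(hg).
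\]
In particular, if $\delta$ is a defect for $\Lambda^{\mathrm{op}}$, then $\delta\circ D$ is a defect for $\Lambda$.
\end{lemma}

\begin{proof}
The finitely presented functors are exactly the images of the maps $\Hom(A,-)\to D\Hom(-,B)$. By Yoneda's lemma these maps correspond to the forms $t$. The resulting description is self-dual.
\end{proof}

\begin{lemma}\label{lem:finite}
A non-negative Hom-function that agrees with a defect on almost all indecomposable modules is a defect.
\end{lemma}

\begin{proof}
We can always add $1_Y$ to a defect. It remains to see that $\dim F-1_Y$ is a defect when $F(Y)\neq0$. Choose a nonzero map $\Hom(Y,-)\to F$. Let $F'$ be its image and $F''$ the image of $\rad(Y,-)$. Then $F'/F''$ is the simple functor of $Y$, and $F''\oplus F/F'$ has the required dimension function.
\end{proof}

\subsection{Special biserial algebras}

An algebra $\Lambda=\kk Q/I$, with $I$ admissible, is \emph{special biserial} if the following hold.
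\begin{enumerate}
\item Every vertex is the source of at most two arrows and the target of at most two arrows.
\item Every arrow has at most one continuation on each side to a path of length two outside $I$.
\end{enumerate}
It is a \emph{string algebra} if, in addition, $I$ is generated by paths.

Let $J$ be the sum of the socles of the non-uniserial indecomposable projective-injective modules. Then $\Lambda/J$ is a string algebra, and every other indecomposable $\Lambda$-module is a $\Lambda/J$-module \cite{WW}. The strings and bands of $\Lambda$ are by definition those of $\Lambda/J$.

\begin{lemma}\label{lem:reduction}
A non-negative Hom-function $\delta$ for $\Lambda$ restricts to a Hom-function for $\Lambda/J$. Moreover, $\delta$ is a defect if and only if its restriction is.
\end{lemma}

\begin{proof}
On $\Lambda/J$-modules we have $\Hom(X,-)=\Hom(X/JX,-)$. So Hom-functions restrict to Hom-functions, and defects to defects. If the restriction of $\delta$ is the defect of a map $f$ of $\Lambda/J$-modules, regard $f$ as a map of $\Lambda$-modules and apply Lemma~\ref{lem:finite}.
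\end{proof}

Until Section~\ref{sec:proof}, we assume that $\Lambda$ is a string algebra.

\subsection{String and band modules}

A \emph{word} is a finite or two-sided infinite walk in $Q$ without backtracking, such that neither it nor its inverse contains a path in $I$. Its \emph{unfolded diagram} is a line whose edges are labelled and oriented by the arrows traversed. The vertices of this line are the \emph{positions} of the word.

A \emph{string} is a finite word $C$, of length $|C|$. A \emph{band} is a periodic two-sided infinite word $b$, taken up to shift, and $|b|$ is its least period. We need three facts.
\begin{itemize}
\item[(W1)] At each end, a string of positive length has at most one extension by an edge pointing outwards, and at most one by an edge pointing inwards.
\item[(W2)] No band, and no string of positive length, equals its inverse.
\item[(W3)] If bands $b$ and $c$ agree along $|b|+|c|$ consecutive letters, then they agree everywhere in that alignment.
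\end{itemize}
The first follows from the axioms. The second holds because a reflection of the diagram would reverse an edge or force backtracking. The third is the periodicity lemma \cite{FW}.

The module $M(C)$ of a word has one basis vector for each position, and the arrows act along the edges. For a band $b$, let $T$ be the shift by one period. For a finite-dimensional $\kk[T^{\pm1}]$-module $V$, put $M(b,V)=M(b)\otimes_{\kk[T^{\pm1}]}V$. Write $V_{\lambda,m}=\kk[T]/(T-\lambda)^m$ and $M(b,\lambda)=M(b,V_{\lambda,1})$, where $\lambda\in\kk^*$.

With words taken up to inversion, the modules $M(C)$ for strings $C$ and the modules $M(b,V_{\lambda,m})$ form a complete list of indecomposables \cite{BR}. For a string $C$ we also write $M(C)=M(C,V)$ with $V=\kk$.

\subsection{Graph maps}

An \emph{overlap} of words $C$ and $E$ is a maximal common subword, in either orientation, together with its placement in both. Formally, it is a connected component of the fibre product over $Q$ of the unfolded diagrams. Overlaps with a band are counted modulo its shifts.

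An overlap $\rho$ is \emph{admissible from $C$ to $E$} if the neighbouring edges in $C$ point away from $\rho$ and those in $E$ point towards $\rho$. A finite admissible overlap gives a map $g_\rho\colon M(C)\twoheadrightarrow M(\rho)\hookrightarrow M(E)$. For $\varphi\in\Hom_\kk(V,W)$ it gives the \emph{graph map}
\[
g_{\rho,\varphi}\colon M(C,V)\to M(E,W),\qquad x\otimes v\mapsto\sum_{i\in\ZZ} g_\rho(T^ix)\otimes\varphi(T^{-i}v),
\]
where only the term $i=0$ is present if $C$ is a string.

\begin{theorem}[{\cite{CB,Kr}}]\label{thm:maps}
Let $C$ and $E$ be strings or bands, oriented so that they are not mutually inverse bands. Then $\Hom(M(C,V),M(E,W))$ is the direct sum of
\begin{itemize}
\item a copy $\{g_{\rho,\varphi}\}$ of $\Hom_\kk(V,W)$ for each finite admissible overlap $\rho$ from $C$ to $E$;
\item the space $\Hom_{\kk[T]}(V,W)$, if $C=E$ is a band.
\end{itemize}
\end{theorem}

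Let $\delta$ be a Hom-function and $c$ a band. Write $n_{c,\lambda,l}$ for the coefficient of $[M(c,V_{\lambda,l}),-]$ in $\delta$. By Theorem~\ref{thm:maps} there is an integer $\gamma_c=\gamma_c(\delta)$ with
\begin{equation}\label{eq:band}
\delta(M(c,V_{\lambda,m}))=\gamma_c\,m+\sum_l n_{c,\lambda,l}\min(l,m).
\end{equation}
We say that $\delta$ \emph{involves} $c$ if some $n_{c,\lambda,l}$ is nonzero. The functions $\min(l,-)$ are linearly independent, and the sum in \eqref{eq:band} is zero for almost all $\lambda$. So $\delta$ does not involve $c$ precisely when $\delta(M(c,V))$ is proportional to $\dim V$.

\section{Defects of overlaps}\label{sec:defects}

In this section we construct the defects from which all others will be assembled. Fix a finite set $\cB$ of bands closed under inversion, and a set $\cB_0$ of representatives up to inversion. Fix also an integer $n$ with $n>2\dim\Lambda$ and $n>2|b|$ for all $b\in\cB$.

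\subsection{The graph of subwords}

The directed graph $\Gamma$ has as vertices the strings of length $n$ and one further vertex $o$. Each string of length $n+1$ is an edge from its first $n$ letters to its last $n$ letters. For each vertex $s\neq o$ there are also edges $o\to s$ and $s\to o$. Inversion is an involution of $\Gamma$ that reverses edges. By (W2), it fixes no edge and no vertex except $o$.

A string of length at least $n$ traces a path from $o$ to $o$, and one period of a band traces a closed path avoiding $o$. The minimal relations have length less than $n$. Hence, conversely, every closed path is either a concatenation of paths of strings or a power of the path of a band.

Let $Z_b$ be the path of $b\in\cB$. By (W3) these are pairwise disjoint simple cycles, and every edge with both endpoints on them belongs to one of them. We call a vertex \emph{ordinary} if it lies on no $Z_b$.

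Let $E$ be a string, or a band outside $\cB$. A \emph{$b$-run} in $E$ is an overlap of $b$ and $E$ of length at least $n$. Equivalently, it is a maximal segment of the path of $E$ inside $Z_b$ or $Z_{\bar b}$, possibly a single vertex. Give an end of a run the sign $+$ if the next edge of $b$ points outwards, and the sign $-$ otherwise. The sign is determined by the edge of $\Gamma$ along which the path enters or leaves the cycle. By (W1), a run is admissible from $b$ to $E$ exactly when it has type $(+,+)$, and from $E$ to $b$ exactly when it has type $(-,-)$.

\subsection{Defects of overlaps between strings}

For a string $w$ with $|w|\geq n$, let $r_w(M(E,W))$ be $\dim W$ times the total number of occurrences of $w$ in $E$ and $\bar E$. In a band, occurrences are counted per period. This defines $r_e$ for the edges $e$ of $\Gamma$ that avoid $o$. For $e\colon s\to o$, we count only the occurrences of $s$ as a final subword, and we put $r_{\bar e}=r_e$. In all cases, $r_e$ counts the passages of the path of $E$ through $e$ or $\bar e$.

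\begin{proposition}\label{prop:r}
The functions $r_w$ and $r_e$ are defects.
\end{proposition}

\begin{proof}
Attach to each end of $w$ the longest outward path for which the result $\hat w$ is still a string. Put $A=M(\hat w)$, and let $x,y\in A$ be the basis vectors at the two ends of $w$. Since $|w|>2\dim\Lambda$, we have $\Lambda x\cap\Lambda y=0$. This gives an exact sequence
\begin{equation}\label{eq:cut}
0\to A\to A/\Lambda x\oplus A/\Lambda y\to A/(\Lambda x+\Lambda y)\to0.
\end{equation}
For a suitable factorisation $\hat w=\beta\rho\alpha$, it reads
\[
0\to M(\beta\rho\alpha)\to M(\rho\alpha)\oplus M(\beta\rho)\to M(\rho)\to0.
\]
This is the module version of the exchange of ends in \cite[Prop.~5.2]{CPS}. The functor $R_w$ defined by the first map of \eqref{eq:cut} is $\Hom(A,-)$ modulo the maps that kill $x$ and the maps that kill $y$.

Distinct overlaps through the position of $x$ send it to distinct positions of $E$, modulo the period. So a sum of graph maps kills $x$ if and only if none of its overlaps contains that position, and likewise for $y$. Thus $R_w(M(E,W))$ has one copy of $W$ for each admissible overlap containing $w$.

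Conversely, the overlap through any occurrence of $w$ is admissible. Indeed, the neighbouring edges in $\hat w$ point outwards. Those in $E$ cannot point outwards, by (W1) and the maximality of $\hat w$. Hence $\dim R_w=r_w$.

For $e\colon s\to o$, repeat the construction, attaching a path only to the initial end of $s$. The quotient now counts the occurrences of $s$ that are not followed by an outward edge. If $s$ has no extension by an inward edge at its final end, we are done. Otherwise let $s'$ be that extension. Then $A$ is a submodule of $M(\hat s')$. In our quotient, the restrictions of maps from $M(\hat s')$ span the occurrences that extend to $s'$. Factoring these out as well leaves a finitely presented functor of dimension $r_e$.
\end{proof}

\subsection{Defects of overlaps involving a band}

For $b\in\cB_0$ and $\lambda\in\kk^*$, define additive functions $p_{b,\lambda}$ and $q_{b,\lambda}$ as follows. On $M(E,W)$ with $E\notin\cB$, they are $\dim W$ times the number of $b$-runs of type $(+,+)$ and $(-,-)$, respectively. On $M(c,V_{\mu,m})$ with $c\in\cB_0$, both equal $1$ if $(c,\mu)=(b,\lambda)$, and $0$ otherwise.

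\begin{proposition}\label{prop:pq}
The functions $p_{b,\lambda}$ and $q_{b,\lambda}$ are defects.
\end{proposition}

\begin{proof}
Up to shift, $b$ has finitely many subwords $\rho$ of length less than $n$ whose neighbouring edges point outwards. Consider the map $M(b,\lambda)\to\bigoplus_\rho M(\rho)$ whose components are the corresponding graph maps. The maps that factor through it are exactly the sums of graph maps with overlaps of length less than $n$. Finite overlaps between members of $\cB$ have length less than $n$ by (W3). So Theorem~\ref{thm:maps} shows that the defect is $p_{b,\lambda}$. The dual argument and Lemma~\ref{lem:pairing} give $q_{b,\lambda}$.
\end{proof}

\begin{proposition}\label{prop:g}
Let $w$ be a subword of $b\in\cB_0$ with $|w|\geq n$, and let $f\in\kk[T]$ with $f(0)\neq0$. There is a defect $\theta\leq r_w$ that involves no band other than $b$ and $\bar b$, and satisfies
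\[
\theta(M(b,W))=\dim W-\dim\ker\big(f(T)\colon W\to W\big).
\]
\end{proposition}

\begin{proof}
Put $V=\kk[T]/(f)$. The occurrence of $w$ in $b$ and the element $1\in V$ give a graph map $M(\hat w)\to M(b,V)$. This induces $\Hom(M(b,V),-)\to R_w$. Let $\theta$ be the dimension of the cokernel.

We have $R_w(M(b,W))=W$. Finite overlaps of $b$ with itself are too short to contribute to it. The summand $\Hom_{\kk[T]}(V,W)$ has image $\ker f(T)$, which gives the formula.

Now let $c\neq b,\bar b$ be a band. Each occurrence of $w$ in $c$ or $\bar c$ lies in a unique run. Take an admissible run $\rho$ containing $j$ occurrences. The image of $g_{\rho,\varphi}$ records the values of $\varphi$ on $j$ consecutive powers of $T$. So this run contributes $\min(j,\deg f)\dim W$ to the dimension of the image. Hence $\theta(M(c,W))$ is proportional to $\dim W$.
\end{proof}

\section{Hom-functions as weights}\label{sec:weights}

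Let $\delta=\sum_X n_X[X,-]$. A pair $(\cB,n)$ as in Section~\ref{sec:defects} is \emph{adapted} to $\delta$ if $\cB$ contains every band involved in $\delta$, and $n>|C|$ for every string $C$ with $n_{M(C)}\neq0$. For $b\in\cB_0$, put
\[
m_{b,\lambda}=\sum_l l\,n_{b,\lambda,l},\qquad m_b=m_{\bar b}=\sum_\lambda m_{b,\lambda}.
\]
A weight $\omega$ on the edges of $\Gamma$ is \emph{symmetric} if $\omega(\bar e)=\omega(e)$ for all $e$.

\begin{proposition}\label{prop:normal}
If $(\cB,n)$ is adapted to $\delta$, then there is a symmetric integer weight $\omega$ such that
\[
\delta=\sum_{\{e,\bar e\}}\omega(e)\,r_e+\sum_{b\in\cB_0}\sum_\lambda m_{b,\lambda}\,p_{b,\lambda}.
\]
The equality holds on all strings of length at least $n$, on all band modules over bands outside $\cB$, and on almost all indecomposable band modules over $\cB$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:maps} to each term $[X,-]$. If $X=M(b,V_{\lambda,l})$, then the overlaps of length at least $n$ and the summand $\Hom_{\kk[T]}$ together contribute $l\,p_{b,\lambda}$. The only exceptions are the modules $M(b,V_{\lambda,m})$ with $m<l$. It remains to count the admissible overlaps of length less than $n$ from a fixed word $C$ to a variable word $E$. We show that this count is an integer combination of the $r_e$.

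Up to shift, there are finitely many possibilities for the subword $\rho$ of $C$. Adding to its copy in $E$ the neighbouring edges gives a string $w$. This string has positive length, because $E$ is a band or has length at least $n$. If both neighbours exist, then $|w|\leq n+1$. Otherwise $|w|\leq n$, and we may orient $w$ as a final subword of $E$ or $\bar E$. Choose one orientation for each possible neighbourhood. By (W2), our count is then a finite sum of functions, each counting the occurrences, or the final occurrences, of a fixed $w$ in $E$ and $\bar E$.

Assign such an occurrence to the edge formed by the $n+1$ letters beginning with it. If fewer letters remain, assign it to the last edge $s\to o$. The number $a(e)$ of occurrences assigned to a passage through $e$ depends only on $e$. So the function equals $\sum_e a(e)r_e$.
\end{proof}

For a path $\alpha$ between ordinary vertices, define
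\[
\wt(\alpha)=\sum_{e\in\alpha}\omega(e)+\sum_{b\in\cB_0}m_b\cdot\#\{b\text{-runs of type }(+,+)\text{ in }\alpha\}.
\]
Then $\wt(\bar\alpha)=\wt(\alpha)$, and $\wt$ is additive under concatenation at ordinary vertices. Proposition~\ref{prop:normal} gives the following.

\begin{corollary}\label{cor:wt}
The path of a string $E$ with $|E|\geq n$ has weight $\delta(M(E))$. The path of a band $c\notin\cB$ has weight $\gamma_c$. For $b\in\cB$, the sum of $\omega$ along $Z_b$ is $\gamma_b$. In particular, if $\delta\geq0$, then every closed path through an ordinary vertex has non-negative weight.
\end{corollary}

\section{The parity obstruction}\label{sec:parity}

\begin{definition}
An \emph{$n$-hairpin} is a string $uz\bar u$ such that $|u|\geq n$ and $u$ occurs in no band of $\cB$. It is \emph{odd} for $\delta$ if it occurs in a band $c$ with $\gamma_c(\delta)=0$, and $\delta(M(uz\bar u))$ is odd.
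\end{definition}

\begin{theorem}\label{thm:necessary}
If $\delta$ is a defect and $(\cB,n)$ is adapted to $\delta$, then $\delta$ has no odd $n$-hairpin.
\end{theorem}

\begin{proof}
Choose $A$, $B$ and $t$ as in Lemma~\ref{lem:pairing}. Let $H=uz\bar u$ be an $n$-hairpin occurring in a band $c$ with $\gamma_c=0$. Note that $c\notin\cB$. We first replace $H$ by a longer string on which $\delta$ has the same parity, and then compute the rank of the pairing on that string.

The path of $u$ lies in no single $Z_b$, so it contains an ordinary vertex $s\neq o$. The path of $H$ therefore has the form $\eta\alpha\bar\eta$, with $\eta$ running from $o$ to $s$ and $\alpha$ from $s$ to $\bar s$. Hence $\delta(M(H))\equiv\wt(\alpha)\pmod 2$. Continuing along $c$ gives a path $\beta$ from $\bar s$ to $s$ such that $\alpha\beta$ is a power of the path of $c$. Thus $\wt(\alpha\beta)=0$.

The closed paths $(\alpha\beta)^j\bar\alpha\beta$ at $s$ all have weight zero. The paths $\alpha$ and $\bar\alpha$ have equal length and are distinct by (W2). So (W3) shows that the least periods of the corresponding bands tend to infinity with $j$. Choose one of these closed paths, $\zeta$, such that neither its band nor the inverse band belongs to a summand of $A\oplus B$. By (W3), there is a bound $L$ on the length of the overlaps of this band with the words of those summands.

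For large $m$, let $E$ be the string with path
\[
(o\to s)\;\zeta^m\,\alpha\,\bar\zeta^{\,m}\;(\bar s\to o).
\]
Then $\delta(M(E))\equiv\wt(\alpha)\pmod2$. Moreover, $E$ occurs in the band $c'$ defined by the closed path $\zeta^m\alpha\bar\zeta^{\,m}\beta$. This path has weight zero and contains $s$. Hence $c'\notin\cB$, and $\delta(M(c',\lambda))=0$ for all $\lambda$.

Write the pairing on $\Hom(A,M(E))\times\Hom(M(E),B)$ in bases of graph maps. Let $g$ and $h$ be basis elements, with overlaps $\sigma$ and $\tau$.

Suppose that neither $\sigma$ nor $\tau$ contains an end position of $E$. Then both remain admissible overlaps with $c'$. They define maps $g'\colon A\to M(c')$ and $h'\colon M(c')\to B$ with $h'g'=hg$. The locally finite sum $\sum_i\lambda^{-i}h'T^i$ factors through $M(c',\lambda)$, where the pairing is zero. Therefore
\[
\sum_i\lambda^{-i}\,t(h'T^ig')=0\qquad\text{for all }\lambda\in\kk^*.
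\]
This is a Laurent polynomial in $\lambda$, so its constant term $t(hg)$ vanishes.

Thus $t(hg)\neq0$ requires that $\sigma$ and $\tau$ meet and that one of them contains an end of $E$. For large $m$, the bound $L$ then places both within the first $2L$ letters, or both within the last $2L$ letters. These two segments are disjoint. The first $2L+1$ letters of $E$ and $\bar E$ coincide, so the basis maps in the two segments correspond, with equal composites. The matrix of the pairing therefore consists of two equal diagonal blocks and zeros. Its rank $\delta(M(E))$ is even, and hence so is $\delta(M(H))$.
\end{proof}

\section{Constructing virtual degenerations}\label{sec:construction}

We now show that there is no other obstruction.

\begin{theorem}\label{thm:sufficient}
Let $\delta$ be a non-negative Hom-function, and suppose that $\cB$ contains all bands involved in $\delta$. If $\delta$ has no odd $n_0$-hairpin for some $n_0$, then $\delta$ is a defect.
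\end{theorem}

\subsection{Symmetric potentials}

Consider a finite directed graph with an involution that reverses edges, and a symmetric integer weight $\omega$. For a function $\pi$ on the vertices and an edge $e\colon s\to s'$, put
\[
\omega_\pi(e)=\omega(e)+\pi(s)-\pi(s').
\]
This leaves the weights of closed paths unchanged. We call $\pi$ a \emph{potential} if $\pi(\bar s)=-\pi(s)$ for all $s$. In that case $\omega_\pi$ is again symmetric.

\begin{lemma}\label{lem:potential}
Suppose that no closed path has negative weight. Then one of the following holds.
\begin{enumerate}
\item There is an integer potential $\pi$ with $\omega_\pi\geq0$.
\item There is a nonempty set $K$ of vertices, none fixed by the involution, with the following property. For each $s\in K$ there are simple paths $\alpha\colon s\to\bar s$ and $\beta\colon\bar s\to s$ inside $K$ such that $\omega(\alpha)$ is odd and $\omega(\alpha\beta)=0$.
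\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_0(s)$ be the least weight of a path ending at $s$. Then $\omega_{\pi_0}\geq0$. The potential $\pi(s)=\frac12(\pi_0(s)-\pi_0(\bar s))$ satisfies
\[
\omega_\pi(e)=\tfrac12\big(\omega_{\pi_0}(e)+\omega_{\pi_0}(\bar e)\big)\geq0.
\]
Let $\Delta$ be the subgraph formed by the vertices with $\pi(s)\notin\ZZ$ and the edges between them with $\omega_\pi(e)=0$. It is stable under the involution. A path in $\Delta$ from $s$ to $\bar s$ has weight $-2\pi(s)$, which is odd. So if some strongly connected component $K$ of $\Delta$ satisfies $\bar K=K$, then (2) holds.

Otherwise, number the components of $\Delta$ by distinct integers, and write $\nu(s)$ for the number of the component of $s$. We may do this so that $\nu(s)\geq\nu(s')$ for every edge $s\to s'$ of $\Delta$. For $s$ in $\Delta$, put $\varepsilon(s)=\frac12$ if $\nu(s)>\nu(\bar s)$, and $\varepsilon(s)=-\frac12$ otherwise. Put $\varepsilon=0$ elsewhere. Then $\pi+\varepsilon$ is an integer potential.

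Let $e\colon s\to s'$ be an edge. If $e$ is not in $\Delta$, then the integer $\omega_{\pi+\varepsilon}(e)$ is at least $-\frac12$, and so is non-negative. If $e$ is in $\Delta$ and $\varepsilon(s')=\frac12$, then
\[
\nu(s)\geq\nu(s')>\nu(\bar s')\geq\nu(\bar s),
\]
so $\varepsilon(s)=\frac12$ too. Thus $\omega_{\pi+\varepsilon}\geq0$, and (1) holds.
\end{proof}

\subsection{Bands of weight zero}\label{sec:zero}

We first prove Theorem~\ref{thm:sufficient} when $\gamma_b=0$ for all $b\in\cB$. Choose $n\geq n_0$ such that $(\cB,n)$ is adapted to $\delta$, and take $\omega$ from Proposition~\ref{prop:normal}. By \eqref{eq:band}, we have $m_{b,\lambda}=\delta(M(b,V_{\lambda,m}))\geq0$ for large $m$.

Each $Z_b$ has total weight zero and is disjoint from $Z_{\bar b}$. After changing $\omega$ by an integer potential supported on these cycles, we may assume that $\omega$ vanishes on all their edges. This change affects neither $\wt$ nor the formula of Proposition~\ref{prop:normal}.

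Form a graph $\Gamma'$ by replacing each $Z_b$ with two vertices $x_b,y_b$ and two edges
\[
P_b\colon x_b\to y_b\ \text{ of weight } m_b,\qquad Q_b\colon y_b\to x_b\ \text{ of weight }0.
\]
The edges that entered or left $Z_b$ keep their weights and are attached as follows:
\[
\begin{array}{c|cc}
 & \text{sign }+ & \text{sign }-\\ \hline
\text{an entering edge ends at} & x_b & y_b\\
\text{a leaving edge starts at} & y_b & x_b
\end{array}
\]
Inversion extends to $\Gamma'$ by $\overline{x_b}=y_{\bar b}$, $\overline{P_b}=P_{\bar b}$ and $\overline{Q_b}=Q_{\bar b}$. The weight, still denoted by $\omega$, is symmetric.

A path between ordinary vertices of $\Gamma$ gives a path in $\Gamma'$. A run of type $(+,+)$ in $Z_b$ becomes $P_b$, a run of type $(-,-)$ becomes $Q_b$, and any other run becomes a vertex. The weight of the new path is the value of $\wt$ on the old one.

Conversely, a path between ordinary vertices of $\Gamma'$ that contains no $P_bQ_b$ or $Q_bP_b$ arises in this way: join each entry to the next exit along $Z_b$. The cycle $P_bQ_b$ has weight $m_b\geq0$. So Corollary~\ref{cor:wt} shows that $\Gamma'$ has no negative closed path, and Lemma~\ref{lem:potential} applies.

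Suppose that case (2) of the lemma holds. Then $o\notin K$. No edge joins $\{x_b,y_b\}$ to another such pair, so $K$ contains an ordinary vertex $s$. Lift the paths $\alpha$ and $\beta$ at $s$ to $\Gamma$.

The string $H$ spelled by $\alpha$ begins with $s$ and ends with $\bar s$. Its length exceeds $2n$, since otherwise $H=\bar H$. So $H$ is an $n$-hairpin. It occurs in the band defined by $\alpha\beta$, which has weight zero. Finally,
\[
\delta(M(H))=2\,\omega(o\to s)+\omega(\alpha)
\]
is odd. This contradicts the hypothesis.

Hence there is an integer potential $\pi$ on $\Gamma'$ with $\omega_\pi\geq0$. For $b\in\cB_0$, we have
\[
\omega_\pi(P_b)+\omega_\pi(Q_b)=m_b=\sum_\lambda m_{b,\lambda},
\]
and all these terms are non-negative integers. We can therefore choose a sum $\delta_b$ of $\omega_\pi(P_b)$ functions $p_{b,\lambda}$ and $\omega_\pi(Q_b)$ functions $q_{b,\lambda}$, in which each scalar $\lambda$ is used $m_{b,\lambda}$ times in total. Put
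\[
\delta^\circ=\sum_{\{e,\bar e\}}\omega_\pi(e)\,r_e+\sum_{b\in\cB_0}\delta_b,
\]
where $e$ ranges over the edges of $\Gamma$ outside the cycles $Z_b$. This is a defect by Propositions~\ref{prop:r} and~\ref{prop:pq}.

Let $E$ be a string of length at least $n$, or a band outside $\cB$. Then $\delta^\circ(M(E,W))$ is $\dim W$ times the weight of the closed path of $E$ in $\Gamma'$, which is $\delta(M(E,W))$. For $b\in\cB_0$ we have $\delta^\circ(M(b,V_{\lambda,m}))=m_{b,\lambda}$. By \eqref{eq:band}, this equals $\delta(M(b,V_{\lambda,m}))$ for almost all pairs $(\lambda,m)$. Lemma~\ref{lem:finite} now shows that $\delta$ is a defect.

\subsection{Bands of positive weight}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
All $\gamma_b$ are non-negative. We use induction on the number of $b\in\cB_0$ with $\gamma_b>0$; Section~\ref{sec:zero} treats the case where there are none. Fix such a $b$, choose $n$ with $(\cB,n)$ adapted to $\delta$, and let $w$ be a subword of $b$ of length $n+2|b|$.

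Let $X=M(E,W)$ with $E\notin\cB$ and $r_w(X)>0$. A run containing $j\geq1$ occurrences of $w$ travels at least $j+1$ times around $Z_b$ or $Z_{\bar b}$. Delete $j+1$ turns from each such run. The signs of the runs do not change, and each turn has weight $\gamma_b$. The remaining closed path has non-negative weight by Corollary~\ref{cor:wt}. Thus
\begin{equation}\label{eq:strict}
\delta(X)>\gamma_b\,r_w(X).
\end{equation}

Let $S$ be the finite set of scalars $\lambda$ for which some $n_{b,\lambda,l}$ is nonzero. Choose $h$ larger than all these $l$ and all $|m_{b,\lambda}|$. Take $\theta$ from Proposition~\ref{prop:g} for $f=\prod_{\lambda\in S}(T-\lambda)^h$, and put
\[
\delta'=\delta-\gamma_b\,\theta.
\]
The Hom-function $\delta'$ involves only bands in $\cB$, and $\gamma_b(\delta')=0$. On the other bands of $\cB_0$ it agrees with $\delta$, since $r_w$ vanishes there.

We check that $\delta'\geq0$. For words other than $b$ and $\bar b$, this follows from $0\leq\theta\leq r_w$ and \eqref{eq:strict}. On $M(b,V_{\lambda,m})$ there are three cases.
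\begin{itemize}
\item If $\lambda\notin S$, then $\delta'=0$.
\item If $\lambda\in S$ and $m\leq h$, then $\delta'=\delta$.
\item If $\lambda\in S$ and $m>h$, then $\delta'=m_{b,\lambda}+\gamma_bh>0$.
\end{itemize}

Finally, suppose that $H$ is an odd $n_0$-hairpin for $\delta'$, occurring in a band $c$ with $\gamma_c(\delta')=0$. Then $c\notin\cB$, and \eqref{eq:strict} shows that $w$ occurs in neither $c$ nor $\bar c$. So $\theta$ vanishes on $M(c,\lambda)$ and on $M(H)$. This makes $H$ odd for $\delta$, a contradiction.

By induction $\delta'$ is a defect, and hence so is $\delta=\delta'+\gamma_b\theta$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

Let $\Lambda$ be special biserial, and suppose that $M\lhom N$. By Lemmas~\ref{lem:virt} and~\ref{lem:reduction}, we have $M\lvirt N$ if and only if the restriction of $\delta_{M,N}$ to $\Lambda/J$ is a defect.

Let $\cB$ consist of the bands of the band summands of $M\oplus N$ and their inverses, and let $n=2(d+\dim\Lambda)+1$. Indecomposable projective $\Lambda/J$-modules are string modules, so $(\cB,n)$ is adapted to the restriction. Theorems~\ref{thm:necessary} and~\ref{thm:sufficient} now give (2). The function $\delta_{M\oplus M,N\oplus N}=2\delta_{M,N}$ takes only even values, so (1) follows.

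If $\Lambda$ is not reversible, then for large $n_0$ no band contains an $n_0$-hairpin. The two orders then agree by Theorem~\ref{thm:sufficient}.

Suppose that $\Lambda$ is reversible, and consider
\[
\delta_0(X)=\dim X-\sum_{a\in Q_1}\rank(a\colon X\to X).
\]
This is a Hom-function, since an arrow $a$ with source $i$ has rank $[\Lambda e_i,X]-[\Lambda e_i/\Lambda a,X]$. It equals $1$ on string modules and $0$ on band modules. Add integer multiples of the functions $1_Y$ to make it vanish on every indecomposable injective $Y$.

The result is a non-negative Hom-function that involves no band. It can be written as $[N,-]-[M,-]$, where $M$ and $N$ have no band summands. Evaluating at $D\Lambda$ gives $\dim M=\dim N$, so $M\lhom N$. Reversibility provides strings $uz\bar u$ inside bands, with $u$ arbitrarily long. On sufficiently long ones, $\delta_{M,N}$ equals $1$. By (2), $M$ does not virtually degenerate to $N$. This proves (3). \qed

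\section{Examples}

We begin with a finite test for reversibility.

\begin{lemma}\label{lem:test}
Suppose that the relations of $\Lambda/J$ are generated by paths of length at most $\ell$, where $\ell\geq2$. Then $\Lambda$ is reversible if and only if some band contains a string $s$ of length $\ell-1$ and its inverse.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, form the graph of subwords of length $\ell-1$, whose paths still spell words. The band gives paths $\alpha\colon s\to\bar s$ and $\beta\colon\bar s\to s$. Put $\zeta=\alpha\beta$. The closed paths $\zeta^m\alpha\bar\zeta^{\,m}\beta$ define bands containing arbitrarily long strings together with their inverses.
\end{proof}

\begin{example}
A domestic special biserial algebra has finitely many bands. By (W2) and (W3), a band $c$ shares with $\bar c$ only subwords of length less than $2|c|$. So the algebra is not reversible, and $\lhom$ equals $\lvirt$.
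\end{example}

\begin{example}
Let $\Lambda=\kk[x,y]/(xy,x^i,y^j)$ be a Gelfand--Ponomarev algebra. Every word uses only the letters $x,\bar y$ or only the letters $\bar x,y$. Hence $\Lambda$ is not reversible, and $\lhom$ equals $\lvirt$.
\end{example}

\begin{example}
For a gentle algebra we may take $\ell=2$. So the two orders agree if and only if no band traverses an arrow in both directions. For instance, take an arrow $b\colon1\to2$ with loops $a$ at $1$ and $c$ at $2$, subject to $a^2=c^2=0$. The band that follows $a,b,c,\bar b$ in turn shows that the orders differ for this algebra.
\end{example}

\begin{example}
For $r\geq1$, let $\Lambda=\kk\langle a,b\rangle/(a^2,\,b^2,\,(ab)^r-(ba)^r)$, and put
\[
M=\Lambda,\qquad N=\Lambda/\Lambda a\oplus\Lambda/\Lambda b.
\]
Both modules have dimension $4r$, and
\[
\delta_{M,N}(X)=\dim\ker a+\dim\ker b-\dim X.
\]
This is non-negative because $a^2=b^2=0$. It equals $1$ on string modules and $0$ on band modules.

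For $r=1$ we obtain the algebra of Carlson's example. It is domestic, so $M\lvirt N$.

For $r\geq2$, put $u=(a\bar b)^ja$. Repeating $u\,b\,\bar u\,b$ gives a band, since the letters alternate between $a$ and $b$ and its directed subpaths have length at most two. For large $j$, the string $ub\bar u$ is an odd hairpin. Hence there is no module $Z$ with $M\oplus Z\ldeg N\oplus Z$.

Here the effect of doubling can be seen directly. We have $\Lambda a\cong\Lambda/\Lambda a$, so $\Lambda$ degenerates to $(\Lambda/\Lambda a)^2$. The same holds for $b$, and therefore $M\oplus M\ldeg N\oplus N$.

When $r=2$ and $\kk$ has characteristic two, $\Lambda$ is the group algebra of the dihedral group of order eight. Then $M$ is the regular module, and $N$ is the sum of the permutation modules on the vertices and on the edges of a square.
\end{example}

\end{document}
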